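\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\fFib}{\mathit{Fib}}
\newcommand{\fFDir}{\mathit{FDir}}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
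\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\begin{document}

\title{The fiber-full scheme for semiample twistings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cid-Ruiz and Ramkumar showed that prescribing the cohomology of all twists by one very ample line bundle cuts out a locally closed subscheme of the Quot scheme.
We extend this to proper morphisms over an arbitrary base and to $\ell$ line bundles that are only semiample on the fibers.
We determine exactly which sets of twists $\Sigma\subset\ZZ^\ell$ can always be prescribed: those at bounded distance from $\NN^\ell\cup-\NN^\ell$.
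In characteristic zero we also prove a converse.
A line bundle on a projective scheme is semiample if and only if its fiber-full schemes exist and it is numerically equivalent to an effective $\QQ$-divisor on a resolution of each subvariety.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^r_S$ be projective over a locally Noetherian scheme $S$, and let $\FF$ be a coherent sheaf on $X$.
Grothendieck's Quot scheme sorts the flat quotients $\GG$ of $\FF$ by their Hilbert polynomial.
The \emph{fiber-full scheme} of Cid-Ruiz and Ramkumar sorts them by the ranks of the higher direct images of all the twists $\GG(\nu)$, $\nu\in\ZZ$.
Although these are infinitely many conditions, they define a locally closed subscheme of the Quot scheme \cite[Theorem A]{CR}.
The goal of this paper is to find out which line bundles can replace the powers of $\OO_X(1)$ in this theorem.

The most obvious multigraded version is false.

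\begin{example}\label{ex_intro}
Let $E\subset\PP^2_{\mathbb C}$ be an elliptic curve.
For $t\in E$, let $Z_t\subset\PP^2\times\PP^2$ be the graph of the translation by $t$.
Then $\OO_{Z_t}(n,-n)$ has a nonzero section if and only if $3nt=0$.
So the bigraded cohomology takes its generic value precisely at the non-torsion points, and this locus is not constructible.
On the other hand, the dimensions of the cohomology of $\OO_{Z_t}(a,b)$ do not depend on $t$ when $ab\ge0$.
\end{example}

Let $S$ be any scheme, $f:X\to S$ a proper morphism of finite presentation, $\FF$ a finitely presented $\OO_X$-module, and $\LL_1,\dots,\LL_\ell$ line bundles on $X$.
For $\nu\in\ZZ^\ell$ we write $\GG(\nu)=\GG\otimes\LL_1^{\nu_1}\otimes\cdots\otimes\LL_\ell^{\nu_\ell}$.
Fix a subset $\Sigma\subset\ZZ^\ell$ and a sequence $\hh=(h_i)_{i\ge0}$ of functions $h_i:\Sigma\to\NN$.
For an $S$-scheme $T$, with base change $f_T:X_T\to T$, we set
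$$
\fFib^{\Sigma,\hh}_{\FF/X/S}(T)=\left\{
\begin{array}{l}\text{finitely presented $T$-flat}\\ \text{quotient } \FF_T\twoheadrightarrow\GG\end{array}
\;\middle|\;
\begin{array}{l}R^if_{T*}(\GG(\nu))\text{ is locally free of rank }h_i(\nu)\\ \text{for all } i\ge0,\ \nu\in\Sigma\end{array}\right\}.
$$
For $\ell=1$, $\LL_1=\OO_X(1)$ and $\Sigma=\ZZ$ this is the functor of \cite{CR}, where flatness is automatic.

We call $\Sigma$ \emph{admissible} if there is a constant $c$ such that every $\nu\in\Sigma$ satisfies
$$
\min_j\nu_j\ge-c\qquad\text{or}\qquad\max_j\nu_j\le c .
$$
Equivalently, $\Sigma$ stays at bounded distance from $\NN^\ell\cup-\NN^\ell$.
For $\ell=1$ every set is admissible.

\begin{headthm}\label{thmA}
Suppose that each $\LL_j$ is semiample on each fiber of $f$ and that $\Sigma$ is admissible.
Then $\fFib^{\Sigma,\hh}_{\FF/X/S}$ is represented by a locally closed subspace $\Fib^{\Sigma,\hh}_{\FF/X/S}$ of the algebraic space $\Quot_{\FF/X/S}$, and the inclusion is of finite presentation.
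A quasi-compact open subspace of $\Quot_{\FF/X/S}$ meets $\Fib^{\Sigma,\hh}_{\FF/X/S}$ for only finitely many $\hh$.
\end{headthm}

This contains \cite[Theorem A]{CR}; see Remark \ref{rem_qproj}.
Our second theorem says that the range of twists in Theorem \ref{thmA} is the whole range.
No structure is assumed on $\Sigma$, which may be as sparse as $\{(n,-2^n)\mid n\in\NN\}$.

\begin{headthm}\label{thmB}
For a subset $\Sigma\subset\ZZ^\ell$, the following conditions are equivalent:
\begin{enumerate}
\item $\Sigma$ is admissible.
\item Whenever the $\LL_j$ are semiample on the fibers of $f$, all the functors $\fFib^{\Sigma,\hh}_{\FF/X/S}$ are represented by locally closed subspaces of $\Quot_{\FF/X/S}$.
\item For some algebraically closed field $\kk$, and for $X=(\PP^2_\kk)^\ell$ with its $\ell$ hyperplane bundles, all the functors $\fFib^{\Sigma,\hh}_{\OO_X/X/\kk}$ are represented by schemes.
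\end{enumerate}
\end{headthm}

The third theorem concerns the other hypothesis, semiampleness.
Let $\LL$ be a line bundle on a projective scheme over an algebraically closed field of characteristic zero.
We say that $\LL$ is \emph{num-effective on subvarieties} if every subvariety has a projective resolution on which $\LL$ is numerically equivalent to an effective (possibly zero) $\QQ$-divisor.
This depends only on the numerical class of $\LL$, and it implies that $\LL$ is nef.

\begin{headthm}\label{thmC}
Let $S$ be a locally Noetherian $\QQ$-scheme, $X\subset\PP^r_S$ a closed subscheme, and $\LL=\LL_1$ a line bundle on $X$.
The following conditions are equivalent:
\begin{enumerate}
\item $\LL$ is semiample on every fiber of $X\to S$.
\item $\LL$ is num-effective on subvarieties in every geometric fiber, and for all $\FF$ and $\hh$ the functor $\fFib^{\ZZ,\hh}_{\FF/X/S}$ is represented by a scheme locally of finite type over $S$.
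\end{enumerate}
\end{headthm}

The numerical condition holds, for instance, for nef and big line bundles on surfaces and for line bundles numerically equivalent to a semiample one.
For these, the fiber-full schemes exist exactly when $\LL$ is semiample.
Some positivity is needed in (2), because $\LL$ and $\LL^{-1}$ define the same functors.
We do not know whether nefness alone suffices, or whether Theorem \ref{thmC} holds in positive characteristic.

\medskip

Besides \cite{CR}, the closest earlier work is the following.
\begin{itemize}
\item[--] Cid-Ruiz and Ramkumar construct a version for homogeneous ideals in \cite{CR2}.
For the twists $\OO(\nu)$ on projective space, the finiteness of the set of cohomology tables in a family also appears in work of Erman, Sam and Snowden \cite{ESS}.
\item[--] Chardin, Cid-Ruiz and Simis \cite[Theorem 4.5]{CCS} prove generic constancy of bigraded local cohomology along one strand at a time.
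They use an example of Katzman \cite{Katzman} to show that it fails for all bidegrees at once \cite[Example 4.6]{CCS}.
Theorems \ref{thmA} and \ref{thmB} locate the boundary between these two behaviors for sheaf cohomology.
As in \cite{HR,CCS,CR}, the positive result rests on generic freeness and duality.
\item[--] Semiampleness criteria in terms of a base locus or an exceptional locus are due to Zariski \cite{Zariski}, Fujita \cite{Fujita}, Keel \cite{Keel} and Schr\"oer \cite{Schroer}.
Gluing semiample fibrations by means of a finite equivalence relation with torsion monodromy is an established strategy \cite{Kollar,Floris,BFMT}.
We follow it, and derive the finiteness and the torsion from the existence of the fiber-full schemes.
\end{itemize}

\medskip

\noindent{\bf Organization.}
Section \ref{sec_strat} proves a flattening stratification theorem, from which Section \ref{sec_constr} deduces Theorem \ref{thmA}.
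Section \ref{sec_range} proves Theorem \ref{thmB} by means of a family of ruled surfaces.
Section \ref{sec_converse}, the longest one, proves Theorem \ref{thmC}.

\section{Flattening stratification for semiample twistings}\label{sec_strat}

In this section we stratify the base of a single flat family.

\begin{setup}\label{setup_strat}
Let $f:X\to T$ be a proper morphism of finite presentation, $\LL_1,\dots,\LL_\ell$ line bundles on $X$, and $\GG$ a finitely presented $T$-flat $\OO_X$-module.
Let $\fFDir^{\Sigma,\hh}_\GG$ be the functor of morphisms $T'\to T$ such that $R^if_{T'*}(\GG_{T'}(\nu))$ is locally free of rank $h_i(\nu)$ for all $i\ge0$ and $\nu\in\Sigma$.
The \emph{table} of a point $t\in T$ is the function $(i,\nu)\mapsto\dim_{\kappa(t)}\HH^i(X_t,\GG_t(\nu))$ on $\NN\times\Sigma$.
\end{setup}

Each $Rf_*(\GG(\nu))$ is a perfect complex whose formation commutes with arbitrary base change \cite[Tag 0B91]{Stacks}.
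The case of one twist is classical.

\begin{lemma}\label{lem_one}
Let $\Sigma=\{\nu\}$, and let $U_\nu\subset T$ be the open set of points whose table is at most $\hh$.
Then $\fFDir^{\Sigma,\hh}_\GG$ is represented by a closed subscheme $Z_\nu\subset U_\nu$, whose points are those with table $\hh$.
\end{lemma}
\begin{proof}
A bounded complex of finite free modules with locally free cohomology is locally split, so its cohomology commutes with base change.
Hence every morphism in $\fFDir^{\Sigma,\hh}_\GG$ lands in the closed subset of $U_\nu$ where the table is $\hh$.
Near a point of this subset, $Rf_*(\GG(\nu))$ is represented by a complex of free modules of ranks $h_i(\nu)$.
A pull-back of this complex has locally free cohomology of the same ranks if and only if its differentials vanish.
So the entries of the differentials define $Z_\nu$ locally, and the local pieces glue by their universal property.
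\end{proof}

\begin{proposition}\label{prop_finite}
Suppose that $T$ is Noetherian, the $\LL_j$ are semiample on the fibers, and $\Sigma$ is admissible.
Then the points of $T$ have only finitely many tables.
\end{proposition}
\begin{proof}
By Noetherian induction, it is enough to assume that $T=\Spec(A)$ is integral and to show that the table is constant on a nonempty open set.
Choose $m>0$ such that all $\LL_j^m$ are globally generated on the generic fiber.
After shrinking $T$ they are globally generated on $X$.
We obtain a proper morphism
$$
g:X\to P=\PP^{r_1}_A\times_A\cdots\times_A\PP^{r_\ell}_A
$$
such that $\LL_j^m$ is the pull-back of the $j$-th hyperplane bundle.

As $\Sigma$ is admissible, it is covered by finitely many sets $\gamma\pm m\NN^\ell$ with $\gamma\in\ZZ^\ell$, and we may treat these one at a time.
Put $K=Rg_*(\GG(\gamma))$.
Shrink $T$ so that the cohomology sheaves of $K$ are $A$-flat.
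Since $P$ is smooth over $A$, the complex $K$ is then perfect.
Let $K'=K^\vee\otimes\omega_{P/A}[r_1+\dots+r_\ell]$.
The projection formula and Serre duality on $P$ give, for $\mu\in\NN^\ell$,
\begin{align*}
R\Gamma(X,\GG(\gamma+m\mu))&\cong R\Gamma(P,K(\mu)),\\
R\Gamma(X,\GG(\gamma-m\mu))&\cong R\Hom_A\big(R\Gamma(P,K'(\mu)),A\big).
\end{align*}

Let $R$ be the multihomogeneous coordinate ring of $P$.
The scheme $V=\Spec_P\bigoplus_{\mu\in\NN^\ell}\OO_P(\mu)$ is closed in $P\times_A\Spec(R)$, hence proper over $R$.
Therefore $\bigoplus_{i}\bigoplus_{\mu\in\NN^\ell}\HH^i(P,K(\mu))$, which is the cohomology of the pull-back of $K$ to $V$, is a finitely generated $R$-module.
The same holds for $K'$.
By generic freeness \cite[Theorem 14.4]{Eisenbud}, both modules become $A$-free after we shrink $T$ once more, and then their graded pieces are projective.
So all the displayed complexes have projective cohomology, and their fibers have cohomology of constant dimension.
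\end{proof}

\begin{theorem}\label{thm_strat}
Suppose that the $\LL_j$ are semiample on the fibers and that $\Sigma$ is admissible.
Then $\fFDir^{\Sigma,\hh}_\GG$ is represented by an immersion of finite presentation into $T$.
If $T$ is quasi-compact, it is nonempty for only finitely many $\hh$.
\end{theorem}
\begin{proof}
We may assume that $T$ is affine.
Suppose first that it is Noetherian.
Each open set $U_\nu$ of Lemma \ref{lem_one} is a union of loci with constant table.
By Proposition \ref{prop_finite} there are only finitely many distinct $U_\nu$, so $U=\bigcap_{\nu\in\Sigma}U_\nu$ is open.
The functor is represented by the closed subscheme of $U$ defined by the sum of the ideals of the $Z_\nu\cap U$.

In general, write $T=\varprojlim T_\lambda$ with $T_\lambda$ affine of finite type over $\ZZ$.
The data of Setup \ref{setup_strat}, including properness and flatness, descend to some $T_\lambda$ \cite[IV, \S8 and 11.2.6]{EGA}.
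Let $C_m\subset T_\lambda$ be the set of points on whose fiber all $\LL_j^{m!}$ are globally generated.
This set is constructible.
Indeed, over a dense open subset of any integral subscheme of $T_\lambda$, the direct images of the $\LL_j^{m!}$ commute with base change, and there $C_m$ is open.

The preimages of the increasing sets $C_m$ cover $T$, which is compact in the constructible topology.
So $T$ maps into one $C_m$, and then so does some $T_{\lambda'}$ \cite[IV, 8.3.4]{EGA}.
The Noetherian case applies over $T_{\lambda'}$, and both assertions pull back to $T$.
\end{proof}

\section{Construction of the fiber-full scheme}\label{sec_constr}

We now apply the stratification to the universal quotient.

\begin{proof}[Proof of Theorem \ref{thmA}]
The functor of finitely presented flat quotients of $\FF$ is an algebraic space $\Quot_{\FF/X/S}$, locally of finite presentation over $S$ \cite[Tag 09TU]{Stacks}.
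Let $T$ be a scheme, and let $T\to\Quot_{\FF/X/S}$ classify the quotient $\GG$.
By definition,
$$
\fFib^{\Sigma,\hh}_{\FF/X/S}\times_{\Quot_{\FF/X/S}}T=\fFDir^{\Sigma,\hh}_\GG .
$$
By Theorem \ref{thm_strat}, the inclusion of $\fFib^{\Sigma,\hh}_{\FF/X/S}$ is therefore representable by immersions of finite presentation.
For the last assertion, cover the given open subspace by an affine scheme $T$ and apply the second part of the same theorem.
\end{proof}

\begin{remark}\label{rem_qproj}
Suppose that $S$ is locally Noetherian, $X\subset\PP^r_S$, and the twists in $\Sigma$ include all powers of $\OO_X(1)$.
Then $\hh$ determines the Hilbert polynomial $P$.
So $\Fib^{\Sigma,\hh}_{\FF/X/S}$, if nonempty, is a locally closed subscheme of $\Quot^P_{\FF/X/S}$, and it is quasi-projective over $S$.
The case $\ell=1$, $\LL_1=\OO_X(1)$, $\Sigma=\ZZ$ is \cite[Theorem A]{CR}.
\end{remark}

\section{The exact range of twists}\label{sec_range}

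In Example \ref{ex_intro} the jumps occur along a single line of $\ZZ^2$, which a given set $\Sigma$ may well avoid.
We replace the curves by ruled surfaces, for which the jumps fill whole sectors.
As in Zariski's example \cite{Zariski}, they come from line bundles of degree zero on a curve.
In this section $\kk$ is an algebraically closed field of any characteristic.

\begin{lemma}\label{lem_not_scheme}
Let $U=\Spec(A)$ be a smooth variety of dimension at least two, and let $\Delta\subset U$ be an infinite set of closed points.
The functor of morphisms $T\to U$ whose image avoids $\Delta$ is not represented by a scheme.
\end{lemma}
\begin{proof}
Suppose that $j:F\to U$ represents it.
Then $j$ is a monomorphism with image $U\setminus\Delta$.
For each $x\in\Delta$ choose $f_x\in A[t]$ whose coefficients generate the maximal ideal of $x$, and let $B$ be the localization of $A[t]$ at all the $f_x$.
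Then $\Spec(B)\to U$ avoids $\Delta$, so it factors through $F$.
Moreover, $\mathfrak p\mapsto\mathfrak pB$ is a continuous section $U\setminus\Delta\to\Spec(B)$.
Thus $j$ is a homeomorphism onto $U\setminus\Delta$.

Consequently, $F$ is covered by affine open sets of the form $j^{-1}(U_\alpha)$ with $U_\alpha\subset U$ open.
The complement of $\bigcup U_\alpha$ is closed and consists of closed points, so it is finite.
Hence some $U_\alpha$ contains a point $x\in\Delta$.
The affine scheme $j^{-1}(U_\alpha)\times_U\Spec(\OO_{U,x})$ is then the punctured spectrum of $\OO_{U,x}$.
This is impossible, as $\dim\OO_{U,x}\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Theorem \ref{thmA} gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is clear.
Assume that $\Sigma$ is not admissible.
After a permutation of the coordinates, $\Sigma$ contains elements $\nu$ with
\begin{equation}\label{eq_mixed}
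\nu_1\nu_2<0,\qquad 2\le|\nu_1|\le|\nu_2|,
\end{equation}
and with $|\nu_1|$ arbitrarily large.
We show that (3) fails over $\kk$.

Let $C\subset\PP^2_\kk$ be a smooth quartic, so that $\OO_C(1)=\omega_C$.
In positive characteristic we take $C$ ordinary, as a general curve of genus three is \cite{Miller}.
Put $J=\Pic^0(C)$.
For $m\ne0$, the finite set $J[m]$ of $m$-torsion points has at least $|m|^3$ elements.

For $\tau\in J$, the line bundle $\cB_\tau=\omega_C^2\otimes\tau$ has degree $8$.
So it has no higher cohomology and is generated by two sections.
The resulting surjection $\OO_C^3\to\OO_C\oplus\cB_\tau$ embeds the ruled surface
$$
W_\tau=\PP(\OO_C\oplus\cB_\tau)\subset C\times\PP^2\subset\PP^2\times\PP^2 .
$$
We regard $W_\tau$ as a subscheme of $X$ by fixing a point in each remaining factor.
The two sections can be chosen in families locally on $J$.
So $J$ is covered by finitely many affine open sets, each carrying a flat family of such surfaces.

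Pushing forward to $C$, we find
$$
h^i(W_\tau,\OO(\nu))=
\begin{cases}
\sum_{m=0}^{\nu_2}h^i(C,\omega_C^{\nu_1+2m}\otimes\tau^m)&\text{if }\nu_2\ge0,\\[3pt]
\sum_{m=\nu_2+1}^{-1}h^{i-1}(C,\omega_C^{\nu_1+2m}\otimes\tau^m)&\text{if }\nu_2<0.
\end{cases}
$$
By Riemann--Roch, a summand is independent of $\tau$ unless $\nu_1+2m\in\{0,1\}$, that is, unless $m$ equals $m(\nu):=-\lfloor\nu_1/2\rfloor$.
For this value of $m$, both $h^0$ and $h^1$ are constant where $\tau^m$ is nontrivial, and larger by one where $\tau^m$ is trivial.

Let $\Delta\subset J$ be the union of the sets $J[m(\nu)]$ over those $\nu\in\Sigma$ for which $m(\nu)$ is nonzero and lies in the range of summation.
Every $\nu$ satisfying \eqref{eq_mixed} has this property: we have $\nu_2+1\le m(\nu)\le-1$ if $\nu_1>0$, and $1\le m(\nu)\le\nu_2$ if $\nu_1<0$.
Hence $\Delta$ is an infinite set of closed points.
Choose one of our affine open sets $U$ that contains infinitely many of them, and let $\hh$ be the table of its generic point.

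Since $U$ is reduced, Lemma \ref{lem_one} shows that each $\nu\in\Sigma$ imposes on $U$ either no condition or the open condition of avoiding $J[m(\nu)]$.
So the pull-back of $\fFib^{\Sigma,\hh}_{\OO_X/X/\kk}$ along the classifying map from $U$ to the Hilbert scheme is the functor of morphisms to $U$ avoiding $\Delta$.
By Lemma \ref{lem_not_scheme} it is not a scheme, and therefore neither is $\fFib^{\Sigma,\hh}_{\OO_X/X/\kk}$.
\end{proof}

\section{Semiampleness and the fiber-full scheme}\label{sec_converse}

In this section we prove Theorem \ref{thmC} by Noetherian induction.
A lifting result reduces the inductive step to finding one section that does not vanish identically.
We find it on the normalization, and then descend in two stages.

\begin{setup}
Let $\kk$ be an algebraically closed field of characteristic zero, $X$ a nonempty projective $\kk$-scheme, and $\LL$ a line bundle on $X$.
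\end{setup}

\subsection{Tame line bundles}
We isolate the only consequence of representability that we need.

\begin{definition}
We call $\LL$ \emph{tame} if, for every variety $T$ and every coherent sheaf $\GG$ on $X\times T$, there is a dense open set $U\subset T$ such that all the functions $t\mapsto h^0(X,\GG_t\otimes\LL^n)$, $n\ge0$, are constant on $U(\kk)$.
\end{definition}

\begin{lemma}\label{lem_tame}
Suppose that $\LL$ is tame. Then the following statements hold:
\begin{enumerate}
\item[(i)] Positive powers of $\LL$, and pull-backs of $\LL$ to projective $\kk$-schemes, are tame.
\item[(ii)] If $\LL$ is numerically trivial, then it is torsion.
\item[(iii)] If $X$ is integral and $\HH^0(\LL\otimes\cN)\ne0$ for a numerically trivial line bundle $\cN$, then $\HH^0(\LL^n)\ne0$ for some $n>0$.
\item[(iv)] If $\LL$ is numerically trivial on a closed subset $F$, then a positive power of $\LL$ is trivial on the formal completion of $X$ along $F$.
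\end{enumerate}
\end{lemma}
\begin{proof}
(i) The claim on powers is clear.
Let $\pi:Z\to X$ be a morphism of projective schemes and $\GG$ a coherent sheaf on $Z\times T$.
Shrink $T$ so that $\GG$ and all $R^i(\pi\times1)_*\GG$ are $T$-flat.
Then $((\pi\times1)_*\GG)_t=\pi_*\GG_t$, and the projection formula applies.

(ii), (iii) In case (ii), put $\cN=\LL^{-1}$.
A numerically trivial line bundle has a power in the algebraic group $\Pic^0_{X/\kk}$ \cite[Theorem 9.6.3]{Kleiman}.
After raising $\LL$ and $\cN$ to a common power, we may thus assume that the closure $G$ of $\{\cN^n\mid n>0\}$ is a connected algebraic subgroup of $\Pic^0_{X/\kk}$.
A universal line bundle exists locally in the fppf topology.
So there are a variety $T$ and a line bundle $\mathcal P$ on $X\times T$ that induce a dominant morphism $T\to G$ whose image contains the origin.

Let $U\subset T$ be given by tameness for $\mathcal P$.
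There are $t\in U(\kk)$ and $n>0$ with $\mathcal P_t\cong\cN^n$.
In case (iii) we get $h^0(\mathcal P_{t'}\otimes\LL^n)>0$ for all $t'\in U(\kk)$, hence for all $t'\in T(\kk)$ by semicontinuity, and we take $t'$ over the origin.
In case (ii), Grauert's theorem extends a nowhere vanishing section of $\mathcal P_t\otimes\LL^n\cong\OO_X$ over a neighborhood of $t$.
So $T\to G$ is constant, and $G$ is trivial.

(iv) Let $\mathcal J$ be the radical ideal of $F$, and put $F_m=V(\mathcal J^m)$.
By (i) and (ii), $\LL$ is torsion on each $F_m$.
Choose $b>0$ and a generator of $\LL^b|_{F_1}$.
Global units on $F_1$ are locally constant, so they lift to $F_m$.
Hence the kernel of $\Pic(F_m)\to\Pic(F_1)$ is $\HH^1(1+\mathcal J/\mathcal J^m)\cong\HH^1(\mathcal J/\mathcal J^m)$, which is torsion-free.
It follows that $\LL^b|_{F_m}$ is trivial for all $m$.
The lifts of the chosen generator form an inverse system of nonempty finite-dimensional affine spaces, and such a system has a nonempty limit.
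\end{proof}

\subsection{Lifting sections}
The next result is in the spirit of the Zariski--Fujita theorem \cite{Fujita}, and it does not require tameness.
The invariant $\lambda$ in its proof is a form of Gulliksen's ordinal length \cite{Gulliksen}.

\begin{proposition}\label{prop_lift}
Let $s$ be a section of a positive power of $\LL$.
If $\LL$ is semiample on the zero scheme $X_m=V(s^m)$ for every $m\ge1$, then $\LL$ is semiample.
\end{proposition}
\begin{proof}
After passing to powers, we may assume that $s\in\HH^0(\LL)$ and that $s$ and $s^2$ have the same annihilator in $\OO_X$.
Put
$$
\cA=\bigoplus_{n\ge0}\LL^n,\qquad V_m=\Spec_X(\cA/s^m\cA),\qquad R_m=\HH^0(X,\cA/s^m\cA).
$$
The part of degree $n$ of $R_m$ is $\HH^0(X,\LL^n)$ if $n<m$, and it is $\HH^0(X_m,\LL^n)$ if $n\ge m$.

Choose $n\ge m$ and sections generating $\LL^n|_{X_m}$.
They define a finite morphism $V_m\to X\times\mathbb A^N$, so $V_m$ is proper over $\mathbb A^N$.
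Therefore $R_m$ is a finitely generated $\kk$-algebra, and $V_m\to\Spec(R_m)$ is proper and surjective with geometrically connected fibers.
Since $V_m\subset V_{m+1}$ is a nilpotent thickening, $\Spec(R_m)\to\Spec(R_{m+1})$ is finite and each of its geometric fibers has one point.
In characteristic zero, it is thus a homeomorphism that induces isomorphisms of residue fields.

For a finitely generated $R_m$-module $N$, define
$$
\lambda_e(N)=\sum_{\dim R_m/\mathfrak p=e}\operatorname{length}\HH^0_{\mathfrak p}(N_{\mathfrak p}),
\qquad
\lambda(N)=\big(\lambda_{\dim R_1}(N),\dots,\lambda_0(N)\big).
$$
By the previous paragraph, $\lambda(N)$ is unchanged when we view $N$ as an $R_{m+1}$-module.
If $N'\subset N$ is a nonzero submodule of dimension $e$, then $N'_{\mathfrak p}$ is zero when $\dim R_m/\mathfrak p>e$ and has finite length when $\dim R_m/\mathfrak p=e$.
Hence $\lambda(N/N')<\lambda(N)$ in the lexicographic order, which is a well-order.

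Let $N=\HH^1(X,s\cA/s^2\cA)$, a finitely generated $R_1$-module.
The exact sequences
$$
0\to s\cA/s^2\cA\xrightarrow{\,s^{m-1}\,}\cA/s^{m+1}\cA\to\cA/s^m\cA\to0
$$
give homogeneous $R_{m+1}$-linear connecting maps $\partial_m:R_m\to N$ with $\partial_{m+1}(sx)=\partial_m(x)$.
So their images $B_m$ increase with $m$.
Each strict inclusion $B_m\subsetneq B_{m+1}$ lowers $\lambda(N/B_m)$.
Thus there is $c$ with $B_m=B_c$ for all $m\ge c$.

Let $m>c$ and let $x\in R_m$ be homogeneous of degree $n$.
Write $\partial_m(x)=\partial_c(y)$ with $y\in R_c$ homogeneous of degree $n-m+c$.
Then $x-s^{m-c}y$ lifts to $R_{m+1}$ and has the same image in $R_1$ as $x$.
We repeat this until $m>n$.
It follows that, for $n>c$, the restriction to $X_1$ of any section of $\LL^n|_{X_{c+1}}$ extends to $X$.
Choose $n>c$ with $\LL^n|_{X_{c+1}}$ globally generated.
The extended sections and $s^n$ then generate $\LL^n$.
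\end{proof}

\begin{remark}
Proposition \ref{prop_lift} fails over $\overline{\mathbb F}_p$.
Totaro \cite{Totaro} found a smooth curve $C$ with $C^2=0$ on a smooth surface such that no multiple of $C$ moves, whereas $\OO(C)$ is torsion on every $mC$.
\end{remark}

\subsection{Descent along homeomorphisms}
Let $X_0\to X$ be a finite homeomorphism, and identify the two spaces.
We call it \emph{elementary of type $j\in\{0,1\}$} if there are a coherent $\OO_{X_0}$-module $\cM$, killed by the nilradical, and an exact sequence of $\OO_X$-modules
\begin{align*}
&0\to\OO_X\to\OO_{X_0}\xrightarrow{D}\cM\to0&&\text{with $D$ a derivation}&&(j=0),\\
&0\to\cM\to\OO_X\to\OO_{X_0}\to0&&\text{with $\cM$ an ideal of square zero}&&(j=1).
\end{align*}
The following factorization is standard.

\begin{lemma}\label{lem_factor}
Let $Z$ be reduced and $Z\to X$ finite and bijective on closed points.
Then $Z\to X$ is a composition of elementary homeomorphisms.
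\end{lemma}
\begin{proof}
The powers of the nilradical factor $X_{\rm red}\to X$ into steps of type $1$, so we may assume that $X$ is reduced.
In characteristic zero, $Z\to X$ is a homeomorphism with trivial residue field extensions.
Suppose that $\OO_X\ne\OO_Z$, and let $\mathfrak r\subset\OO_Z$ be the radical of the conductor.
At a generic point of the support of $\OO_Z/\OO_X$ we have $\OO_Z=\OO_X+\mathfrak r$, so $\mathfrak r\not\subset\OO_X$.
Let $i\ge1$ be maximal with $\mathfrak r^i\not\subset\OO_X$.
Since $\mathfrak r^{2i}\subset\OO_X$, the map $a+x\mapsto\bar x$ is a derivation $\OO_X+\mathfrak r^i\to\mathfrak r^i/(\mathfrak r^i\cap\OO_X)$ with kernel $\OO_X$.
Replace $\OO_X$ by $\OO_X+\mathfrak r^i$ and continue.
The process stops because $\OO_Z$ is a coherent $\OO_X$-module.
\end{proof}

The second step of the next proof is the argument of Bott's vanishing theorem \cite{Bott}.

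\begin{proposition}\label{prop_homeo}
Let $X_0\to X$ be elementary.
If $\LL$ is tame and its pull-back to $X_0$ is semiample, then a positive power of $\LL$ has a section that is nonzero at some point of $X$.
\end{proposition}
\begin{proof}
After replacing $\LL$ by a power, its pull-back is $g^*\cH$, where $g:X_0\to Y$ satisfies $g_*\OO_{X_0}=\OO_Y$ and $\cH$ is ample.
Let $j$ be the type and put $\cN=R^jg_*\cM$.
Twisting the defining sequence by $\LL^n$ gives $\kk$-linear maps of sheaves
$$
\delta:\cH^n\to\cN\otimes\cH^n\qquad(n\ge0)
$$
that satisfy the Leibniz rule.
For $n\gg0$ we have $\HH^j(X,\cM\otimes\LL^n)=\HH^0(Y,\cN\otimes\cH^n)$ by Serre vanishing.
So for such $n$, every global section of $\cH^n$ killed by $\delta$ comes from $\HH^0(X,\LL^n)$.
Let $v:\Omega_Y\to\cN$ be the linear map given by the case $n=0$, and let $\cN'$ be its image.

\smallskip
\emph{Step 1. If $e$ is a local generator of $\cH$, then $\delta(e)/e$ is a section of $\cN'$.}
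Let $y\in Y$ be a closed point.
By Lemma \ref{lem_tame}(iv), some $\LL^b$ has a generator on the completion of $X$ along $g^{-1}(y)$.
The defining sequence stays exact after this completion.
By the theorem on formal functions \cite[III, 4.1.5]{EGA}, $\delta$ therefore extends to the completed stalks at $y$, and the generator yields a unit $u\in\widehat\OO_{Y,y}$ with $\delta(ue^b)=0$.
That is,
$$
b\,\delta(e)/e=-\delta(u)/u .
$$
Derivations are continuous for the $\mathfrak m_y$-adic topology, so $\delta(u)\in\widehat{\cN'_y}$.
The claim follows by faithful flatness.

\smallskip
\emph{Step 2. If $\eta$ is a generic point of $Y$, then $\Ker(v)_\eta\to\Omega_{\kappa(\eta)/\kk}$ is surjective.}
By Step 1, on a suitable open cover there are generators $e_a$ of $\cH$ and $1$-forms $\beta_a$ with $v(\beta_a)=\delta(e_a)/e_a$.
The forms
$$
\alpha_{ab}=\operatorname{dlog}(e_a/e_b)-\beta_a+\beta_b
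$$
are sections of $\Ker(v)$, and up to sign they represent $c_1(\cH)\in\HH^1(Y,\Omega_Y)$.
Let $\widetilde Y$ be a resolution of the reduced closure of $\eta$, and let $d$ be its dimension.
If the claim failed, all $d$-fold wedge products of the $\alpha_{ab}$ would vanish on $\widetilde Y$.
Then $c_1(\cH)^d=0$ in $\HH^d(\widetilde Y,\Omega^d_{\widetilde Y})$, which is impossible because $\cH$ is ample and the characteristic is zero.

\smallskip
\emph{Step 3. Construction of the section.}
The nilradical $\mathfrak n$ of $\OO_Y$ kills $\cN$.
So $\delta$ is $\OO_Y$-linear on $\mathfrak n$, and $\delta(\mathfrak n)\subset\cN'$ is a coherent subsheaf.
The kernel of $\Omega_{Y,\eta}\to\Omega_{\kappa(\eta)/\kk}$ is generated by $\mathfrak n\Omega_Y$ and the differentials of elements of $\mathfrak n$.
Hence Step 2 shows that $\cN'/\delta(\mathfrak n)$ vanishes at $\eta$.

Choose $n>0$ and $s\in\HH^0(\cH^n)$ that annihilates $\cN'/\delta(\mathfrak n)$ and is nonzero in the fiber at $\eta$.
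By Step 1, $\delta(s)$ is a section of $\cN'\otimes\cH^n$.
So for $m\ge2$, $\delta(s^m)=ms^{m-1}\delta(s)$ is a section of $\delta(\mathfrak n)\otimes\cH^{nm}$.
For $m\gg0$, Serre vanishing gives $z\in\HH^0(\mathfrak n\otimes\cH^{nm})$ with $\delta(z)=\delta(s^m)$.
Then $s^m-z$ comes from $X$, and it does not vanish over $\eta$.
\end{proof}

\subsection{Descent from the normalization}
We need an estimate for traces of correspondences.
Its proof adapts the usual proof of the coherent Lefschetz formula by duality (see \cite[Exp.~III, \S6]{SGA5}).

Let $Y$ be a normal projective scheme and $\cH$ an ample line bundle on $Y$.
Let $\Gamma$ be a variety with finite maps $p,q:\Gamma\to Y$, each onto a component of $Y$, and with an isomorphism $\varphi:q^*\cH\to p^*\cH$.
These data define endomorphisms
$$
\Theta_\Gamma=\Tr_p\circ\,\varphi^n\circ q^*\quad\text{of}\quad R_n=\HH^0(Y,\cH^n),
$$
where $\Tr_p:p_*\OO_\Gamma\to\OO_Y$ is the trace map.
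On the scheme-theoretic equalizer $Z\subset\Gamma$ of $p$ and $q$, the map $\varphi$ is multiplication by a unit $u$.

\begin{lemma}\label{lem_trace}
Suppose that $u^b=1$ for some $b>0$.
Then, for large $n$ divisible by $b$, the number $\tr(\Theta_\Gamma\mid R_n)$ is given by a polynomial in $n$ of degree at most $\dim Z$.
It is zero if $Z$ is empty.
\end{lemma}
\begin{proof}
Let $\iota=(p,q):\Gamma\to Y\times Y$, let $\Delta$ be the diagonal map, and let $\omega$ be the dualizing complex of $Y$.
By duality for the first projection, $\Tr_p$ corresponds to a morphism $\iota_*\OO_\Gamma\to\mathrm{pr}_1^!\OO_Y=\OO_Y\boxtimes\omega$.
Composing with restriction to the diagonal gives an element
$$
\theta\in V:=\Hom(\iota_*\OO_\Gamma,\Delta_*\omega)=\HH^0(Y\times Y,K),\qquad K=R\mathcal Hom(\iota_*\OO_\Gamma,\Delta_*\omega).
$$
The line bundle $\cM=\cH\boxtimes\cH^{-1}$ is trivialized on $\Gamma$ by $\varphi$, and canonically on the diagonal.
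Tensoring with $\cM$ thus defines an automorphism $\Phi$ of $K$, and hence of $V$.

Let $n\gg0$.
The K\"unneth formula and Serre duality give
$$
\HH^0\big(Y\times Y,(\OO_Y\boxtimes\omega)\otimes\cM^n\big)=R_n\otimes R_n^\vee .
$$
By the adjunction that defines $\iota_*\OO_\Gamma\to\OO_Y\boxtimes\omega$, the section $\varphi^n$ of $\iota_*\OO_\Gamma\otimes\cM^n$ maps to $\Theta_\Gamma\in R_n\otimes R_n^\vee$.
Restriction to the diagonal, followed by the Serre trace $\int:\HH^0(Y,\omega)\to\kk$, is the evaluation pairing.
Therefore
$$
\tr(\Theta_\Gamma\mid R_n)=\int(\Phi^n\theta)(1).
$$

Each cohomology sheaf of $K$ is a module over both $\iota_*\OO_\Gamma$ and $\Delta_*\OO_Y$, hence over $\iota_*\OO_Z$.
Computing with a local generator of $\cM$, we see that $\Phi$ acts on it as the ratio of the two trivializations, which is $u$.
So $\Phi^b-1$ kills the cohomology sheaves of $K$.
The hypercohomology spectral sequence filters $V$ by subquotients of the groups $\HH^i(Y\times Y,\underline{\HH}^{-i}(K))$ with $0\le i\le\dim Z$.
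It follows that $(\Phi^b-1)^{\dim Z+1}=0$ on $V$, and that $V=0$ if $Z$ is empty.
This proves the lemma.
\end{proof}

Now let $X$ be reduced, with normalization $\pi:X'\to X$.
Put $W=X'\times_XX'$, with projections $\pi_1,\pi_2$ to $X'$ and $\pi_W$ to $X$.
The \emph{weak normalization} $X^w$ is the relative spectrum of the equalizer of $\pi_1^*,\pi_2^*:\pi_*\OO_{X'}\to\pi_{W*}\OO_{W_{\rm red}}$.
It is reduced, and $X^w\to X$ is finite and bijective on closed points.

\begin{proposition}\label{prop_glue}
Let $X$ be reduced.
If $\LL$ is tame and $\pi^*\LL$ is semiample, then a positive power of $\LL$ has a nonzero section on $X^w$.
\end{proposition}
\begin{proof}
After replacing $\LL$ by a power, we have $\pi^*\LL=g^*\cH$, where $g:X'\to Y$ satisfies $g_*\OO_{X'}=\OO_Y$ and $\cH$ is ample.
The scheme $Y$ is normal.
Let $d=\dim Y$, and let $Y_1,\dots,Y_c$ be the components of dimension $d$.
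Consider the Stein factorization
$$
W\xrightarrow{\;\rho\;}E\xrightarrow{(p,q)}Y\times Y
$$
of $(g\pi_1,g\pi_2)$.
The identity of $\pi_W^*\LL$ descends to an isomorphism $\varphi:q^*\cH\to p^*\cH$.
As $p^*\cH\otimes q^*\cH$ is ample, so are both factors, and hence $p$ and $q$ are finite.
Exchanging the factors of $W$ gives an involution of $E$ that exchanges $p$ and $q$ and inverts $\varphi$.

For $k\ge1$, let $E_k=E\times_{q,Y,p}\cdots\times_{q,Y,p}E$ be the scheme of \emph{walks} of length $k$.
Its two endpoint maps to $Y$ are finite, and composing the maps $\varphi$ identifies the two pull-backs of $\cH$.
On the equalizer $Z_k\subset E_k$ of the endpoint maps, this identification is a unit $u_k$, the \emph{monodromy}.

\smallskip
\emph{Step 1. There is $b_k>0$ with $u_k^{b_k}=1$.}
By quasi-compactness, it suffices to show that $u_k$ has finite order in the completed local ring at each closed point $(z_1,\dots,z_k)$ of $Z_k$.
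Put $y_i=p(z_i)$, with indices modulo $k$.
By Lemma \ref{lem_tame}(iv), some $\LL^b$ has a generator $\sigma$ on the completion of $X$ along $\bigcup_i\pi(g^{-1}(y_i))$.
By the theorem on formal functions, along $g^{-1}(y_i)$ we have $\pi^*\sigma=g^*\sigma_i$ for a generator $\sigma_i$ of the completed stalk of $\cH^b$ at $y_i$.
On the completion of $W$ along $\rho^{-1}(z_i)$, both $p^*\sigma_i$ and $\varphi^b(q^*\sigma_{i+1})$ pull back to $\pi_W^*\sigma$.
So they agree over $\widehat\OO_{E,z_i}$, again by formal functions.
Composing these equalities gives $u_k^b=1$ in the completed local ring.

\smallskip
Let $\Theta=\sum_\Gamma\Theta_\Gamma$, where $\Gamma$ runs over the $d$-dimensional components of $E_{\rm red}$.
It acts on $R=\bigoplus_{n\ge0}R_n$, where $R_n=\HH^0(Y,\cH^n)=\HH^0(X',\pi^*\LL^n)$.

\smallskip
\emph{Step 2. The operator $\Theta$ has finitely many eigenvalues on $R$.}
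The ring
$$
R_E=\bigoplus_{n\ge0}\HH^0(E,p^*\cH^n)=\bigoplus_{n\ge0}\HH^0(W,\pi_W^*\LL^n)
$$
is a finite $R$-module via $\pi_1^*$.
Let $w_i$ be homogeneous generators, of degrees $a_i$.
The sum of the maps $\Tr_p$ over the components $\Gamma$ is an $R$-linear map $\tau:R_E\to R$, and $\Theta=\tau\circ\pi_2^*$.
For $t\in\mathbb A^1$, let $\GG_t$ be the kernel of the $\OO_X$-linear map
\begin{align*}
\pi_*\OO_{X'}\oplus\bigoplus_i\big(\pi_*\OO_{X'}\otimes\LL^{-a_i}\big)&\longrightarrow\pi_{W*}\OO_W\oplus\pi_*\OO_{X'},\\
(x,(x_i))&\longmapsto\Big(\pi_2^*x-\sum_iw_i\,\pi_1^*x_i,\ \ tx-\sum_i\tau(w_i)x_i\Big).
\end{align*}
By generic flatness, over a dense open subset of $\mathbb A^1$ these are the fibers of one coherent sheaf.

Let $n\ge\max a_i$.
For each $x\in R_n$, there are global sections $x_i\in R_{n-a_i}$ that make the first component vanish.
They form an affine space whose dimension $e_n$ depends only on $n$, and for each such choice the second component equals $tx-\Theta x$.
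Hence
$$
h^0(\GG_t\otimes\LL^n)=e_n+\dim\Ker(\Theta-t\mid R_n).
$$
By tameness, the last term is constant in $t$ on a dense open set $U\subset\mathbb A^1$ independent of $n$.
The constant is zero because $R_n$ is finite-dimensional.
So all eigenvalues in these degrees lie in the finite set $\mathbb A^1\setminus U$.

\smallskip
We now define a graph.
Let $\Lambda$ be an algebraic closure of $\kk(t_1,\dots,t_d)$.
The vertices are the $\Lambda$-points of $Y$ over the generic points of $Y_1,\dots,Y_c$.
The edges from $y$ to $y'$ are the points $z\in E(\Lambda)$ with $p(z)=y$ and $q(z)=y'$.
Since $p$ and $q$ are finite, the graph is locally finite, and its edges are exactly the $\Lambda$-points over the generic points of the $d$-dimensional components of $E$.
The involution of $E$ shows that the adjacency matrix $A$ is symmetric.
The group $\operatorname{Aut}(\Lambda/\kk)$ acts on the graph, transitively on the vertices over each $Y_j$.
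Fix one such vertex $y_j$, with indicator function $\mathbf 1_j$.

\smallskip
\emph{Step 3. The connected components of the graph are finite.}
For $k\ge1$ we have $\Theta^k=\sum_\Gamma\Theta_\Gamma$, summed over the $d$-dimensional components $\Gamma$ of $(E_k)_{\rm red}$.
Indeed, at a vertex $y$ both sides add up the values of a section at the ends of all walks of length $k$ from $y$, transported by $\varphi$.

Let $n$ be large and divisible by $b_k$.
If $\Gamma\not\subset Z_k$, then Step 1 and Lemma \ref{lem_trace} show that $\tr(\Theta_\Gamma\mid R_n)$ is a polynomial in $n$ of degree less than $d$.
If $\Gamma\subset Z_k$ lies over $Y_j$, then $\Theta_\Gamma$ is $\deg(\Gamma/Y_j)$ times the projection onto $\HH^0(Y_j,\cH^n)$.
The sum of these degrees is the number of closed walks of length $k$ at $y_j$.
Thus $\tr(\Theta^k\mid R_n)$ is a polynomial in $n$ in which $n^d/d!$ has the coefficient
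$$
\gamma_k=\sum_{j=1}^c(\cH^d\cdot Y_j)\,\langle A^k\mathbf 1_j,\mathbf 1_j\rangle\in\ZZ .
$$
This is also true for $k=0$.

By Step 2, a nonzero polynomial $P(t)=\sum_iP_it^i\in\kk[t]$ vanishes at all eigenvalues of $\Theta$.
Then $\Theta^kP(\Theta)$ is nilpotent on each $R_n$, so $\sum_iP_i\gamma_{k+i}=0$ for all $k\ge0$.
This linear system has integer coefficients.
We may therefore replace $P$ by a nonzero solution in $\QQ[t]$.
We get
$$
0=\sum_{i,k}P_iP_k\gamma_{i+k}=\sum_{j=1}^c(\cH^d\cdot Y_j)\,\|P(A)\mathbf 1_j\|^2,
$$
and so $P(A)\mathbf 1_j=0$ for all $j$.
But $P(A)\mathbf 1_j$ is nonzero at any vertex whose distance from $y_j$ is exactly $\deg P$.
Hence there is no such vertex, and the component of $y_j$ is finite.

\smallskip
\emph{Step 4. Construction of the section.}
Every closed walk decomposes into cycles without repeated vertices, and by Step 3 these have bounded length.
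By Step 1, there is thus $b>0$ such that the transport of $\cH^b$ between two vertices does not depend on the walk.
Let $E'$ be the union of the components of $E$ of dimension less than $d$.
Choose a positive multiple $n$ of $b$ and a section $x\in R_n$ that vanishes on $p(E')\cup q(E')$ but on no $Y_j$.
Let $O(y)$ be the component of a vertex $y$, and let $N$ be a common multiple of the numbers $|O(y)|$.
Define
$$
s(y)=\prod_{y'\in O(y)}x(y')^{N/|O(y)|},
$$
where all factors are transported to $y$.

This formula is equivariant under $\operatorname{Aut}(\Lambda/\kk)$, so it defines a nonzero rational section $s$ of $\cH^{nN}$ on each $Y_j$.
Every factor is regular on a finite cover of $Y_j$, namely on $Y_j$ itself or on a component of some $E_k$.
Since $Y_j$ is normal, $s/x$ is regular.
Extend $s$ by zero to the other components of $Y$.

We have $p^*s=\varphi^{nN}(q^*s)$ on $E_{\rm red}$.
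On the components of dimension $d$ this holds by construction, and on $E'$ both sides vanish.
So the two pull-backs of $g^*s$ to $W_{\rm red}$ agree, and $g^*s$ is a nonzero section of $\LL^{nN}$ on $X^w$.
\end{proof}

\subsection{The converse}

\begin{theorem}\label{thm_tame}
If $\LL$ is tame and num-effective on subvarieties, then $\LL$ is semiample.
\end{theorem}
\begin{proof}
Both hypotheses pass to closed subschemes.
By Noetherian induction, we may assume that $\LL$ is semiample on every closed subscheme whose support is a proper subset of $X$.
Proposition \ref{prop_lift} then gives the following principle.

\begin{itemize}
\item[$(*)$] Let $Z\to X$ be finite. If a positive power of $\LL$ has a section on $Z$ whose zero set does not map onto $X$, then $\LL$ is semiample on $Z$.
\end{itemize}

Let $V$ be an irreducible component of $X_{\rm red}$.
By Lemma \ref{lem_tame}(i) and (iii), a positive power of $\LL$ has a nonzero section on a resolution of $V$, hence on the normalization of $V$.
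By $(*)$, $\LL$ is semiample on the normalization of $X_{\rm red}$.
By Proposition \ref{prop_glue} and $(*)$, it is semiample on $(X_{\rm red})^w$.
By Lemma \ref{lem_factor}, the morphism $(X_{\rm red})^w\to X$ is a composition of elementary homeomorphisms.
Semiampleness descends along each of them by Proposition \ref{prop_homeo} and $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
A semiample line bundle is num-effective on subvarieties, so (1) $\Rightarrow$ (2) follows from Theorem \ref{thmA}.

Assume (2), and let $X_\kk$ be a nonempty geometric fiber.
Semiampleness descends along field extensions, so by Theorem \ref{thm_tame} it suffices to show that $\LL$ is tame on $X_\kk$.
Let $T$ be a $\kk$-variety and $\GG$ a coherent sheaf on $X_\kk\times T$.
After shrinking $T$, the sheaf $\GG$ is a $T$-flat quotient of $\FF_T$, where $\FF=\OO_X(-a)^N$ for some $a$ and $N$.
Let $\hh$ be the table of the generic point of $T$.
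By (2), the pull-back of $\fFib^{\ZZ,\hh}_{\FF/X/S}$ along $T\to\Quot_{\FF/X/S}$ is a scheme locally of finite type over $T$.
Its image contains the generic point, hence a dense open set by Chevalley's theorem.
On this open set the table equals $\hh$, so $\LL$ is tame on $X_\kk$.
\end{proof}

\end{document}
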